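# A short proof of the flat-ring expansion of the reciprocal distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi, Cohl and Volkmer expanded $|\mathbf r-\mathbf r^*|^{-1}$ in internal and external flat-ring harmonics. We give a direct proof. We expand the kernel on a single coordinate torus and determine each coefficient from its parity, its decay and one jump condition. Absolute and locally uniform convergence follows from Parseval's identity. The proof needs no Dirichlet problem, removable singularity theorem, Legendre function or growth estimate for Lamé functions.

## 1. The theorem

Fix $0<k<1$ and put $k'=\sqrt{1-k^2}$. Jacobi elliptic functions have modulus $k$ unless another is shown, and $K,K'$ are the complete elliptic integrals. Flat-ring coordinates $s,t,\phi$ are defined by $\mathbf r=(R\cos\phi,R\sin\phi,z)$, where

$$
\frac1R=\frac{\operatorname{dn}s\,\operatorname{dn}(it)+k\operatorname{cn}s\,\operatorname{cn}(it)}{k'},\qquad z=-ikR\operatorname{sn}s\,\operatorname{sn}(it). \tag{1}
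$$

Here $0\le t<K'$, and $(s,\phi)$ lies on the torus $\mathbb T=(\mathbb R/4K\mathbb Z)\times(\mathbb R/2\pi\mathbb Z)$. Stars denote the coordinates of a second point $\mathbf r^*$.

**Lamé functions of the first kind.** For $m\in\mathbb Z$ consider

$$
-E''+(m^2-\tfrac14)k^2\operatorname{sn}^2(s)\,E=hE. \tag{2}
$$

Imposing a Dirichlet or Neumann condition at each end of $[0,K]$ gives four regular Sturm–Liouville problems. Let $\mathcal E_m$ contain one real eigenfunction for each eigenvalue $h$ of each problem, normalized by $\int_0^KE^2=1$. These are the functions $\mathrm{Ec}^n_{|m|-1/2}$ and $\mathrm{Es}^{n+1}_{|m|-1/2}$, $n\ge0$, of [1].

The function $\operatorname{sn}^2$ is analytic for $|\operatorname{Im}s|<K'$ and is even about both $0$ and $K$. Hence each $E$ is analytic in that strip, is even or odd, and has period $4K$. Split $L^2(\mathbb R/4K\mathbb Z)$ by parity about $0$ and $K$. Completeness for regular Sturm–Liouville problems [9, Ch. 7] then shows that the functions

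$$
Y_{m,E}=(8\pi)^{-1/2}E(s)e^{im\phi},\qquad m\in\mathbb Z,\ E\in\mathcal E_m, \tag{3}
$$

form an orthonormal basis of $L^2(\mathbb T)$.

**Lamé functions of the second kind.** The function $U(t)=E(it)$ is a nonzero solution of

$$
w''=qw,\qquad q(t)=h-(m^2-\tfrac14)k^2\operatorname{sn}^2(it). \tag{4}
$$

This equation has a regular singularity at $K'$ with exponents $\frac12\pm|m|$. By Frobenius theory [9, Ch. 4], the solutions belonging to the exponent $\frac12+|m|$ form a one-dimensional space. Every other solution behaves like a nonzero multiple of $(K'-t)^{1/2-|m|}$, with an extra factor $\log(K'-t)$ if $m=0$. So this space consists exactly of the solutions satisfying

$$
w(t)=O\big(\sqrt{K'-t}\big)\qquad(t\to K'). \tag{5}
$$

Let $V$ be the member of this space with $VU'-UV'=1$. We shall prove that this normalization is possible. In [1], $V(t)$ is written $\mathrm{Fc}(it)$ or $\mathrm{Fs}(it)$.

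The internal and external flat-ring harmonics are

$$
G_{m,E}=R^{-1/2}E(s)U(t)e^{im\phi},\qquad H_{m,E}=R^{-1/2}E(s)V(t)e^{im\phi}.
$$

**Theorem** (Bi–Cohl–Volkmer [1, Theorem 5.6]). *If $0\le t<t^*<K'$, then*

$$
\frac1{|\mathbf r-\mathbf r^*|}=\frac12\sum_{m\in\mathbb Z}\ \sum_{E\in\mathcal E_m}G_{m,E}(\mathbf r)\,H_{-m,E}(\mathbf r^*). \tag{6}
$$

*The double series converges absolutely, and uniformly on compact sets of such pairs $(\mathbf r,\mathbf r^*)$.*

In [1] the identity is stated for $t>0$, and the proof gives absolute and locally uniform convergence in $\mathbf r$. The statement above includes all of this.

## 2. Earlier proofs, and what is new

I know of two earlier routes to (6).

The proof in [1] first establishes seven lemmas on Lamé eigenvalues and eigenfunctions (Lemmas 4.2–4.8), with separate arguments for $m=0$. It then removes the singularities of $G$ and $H$ (Theorems 5.1 and 5.4) and solves the Dirichlet problem in a flat ring (Theorem 5.3). Finally it evaluates the coefficients by Green's formula inside and outside the ring (Theorem 5.5). The related expansions in peanut harmonics [2] and bi-cyclide harmonics [3] are proved on the same plan.

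A second route is sketched in [1] after Theorem 5.10. It combines the azimuthal expansion of the kernel in Legendre functions $Q_{m-1/2}$ with Volkmer's integral formula for products of Lamé functions [4, Corollary 2.8]. That formula is precisely the evaluation of the coefficients in (6), so this route moves the main step into [4]. As described in [2, 5], the method of [4] uses contour integrals of a fundamental solution of an auxiliary equation in two variables. Without further estimates, this route gives (6) only as an iterated series.

**What is new here is the proof in Section 4.** It uses no result of [1] or [4]. Its only input from potential theory is that $\Delta|\mathbf r-\mathbf r^*|^{-1}=-4\pi\delta_{\mathbf r^*}$, and it treats all $m$ alike.

| Task | In [1] | Here |
|---|---|---|
| Behaviour at $t=0$ | Three charts and removable singularities | Parity of one integral |
| Behaviour at the axis and infinity | Removable singularities and Kelvin inversion | One bound on the kernel |
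| Value of the coefficients | Interior and exterior Green formulas | One test-function identity |
| Independence of $U$ and $V$ | Eigenvalue bounds and monotonicity | Read off from the jump condition |
| Convergence | Lamé estimates and the Dirichlet problem | One Sobolev inequality and Parseval |

The ingredients have precedents. Finding a Green's function mode by mode from a jump condition is the usual formal recipe of [6, Ch. 7] and [7, Ch. 3]. In parabolic coordinates, Cohl and Volkmer [5, §2] identify a coefficient from its differential equation and decay. A Wronskian is shown to be nonzero from an integral identity in [3]. The convergence argument is a variant of the classical Hilbert–Schmidt argument.

## 3. The coordinates

The coordinates and their line element go back to Wangerin and Poole (see [1, §§1–3]). We verify what we need, using the known elliptic coordinates on a hyperboloid (see [8, §2.8]). We allow negative $t$ in (1).

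**Lemma.**

**(a)** *The map $\mathbf r$ is smooth for $|t|<K'$, and $\mathbf r(-s,-t,\phi)=\mathbf r(s,t,\phi)$. It maps $\{t=0\}$ onto a closed annulus $A$ in the plane $z=0$. It maps $\{0<t<K'\}$ diffeomorphically onto the complement of $A$ and the $z$-axis.*

**(b)** *$R/(1+|\mathbf r|^2)=O(K'-t)$ as $t\to K'$, uniformly on $\mathbb T$.*

**(c)** *$dR^2+dz^2=R^2M\,(ds^2+dt^2)$, where $M=k^2(\operatorname{sn}^2s-\operatorname{sn}^2(it))$.*

*Proof.* Put $\zeta=it$ and

$$
X=(X_0,X_1,X_2)=\Big(\frac{\operatorname{dn}s\operatorname{dn}\zeta}{k'},\ \frac{k\operatorname{cn}s\operatorname{cn}\zeta}{k'},\ -ik\operatorname{sn}s\operatorname{sn}\zeta\Big).
$$

This vector is real, smooth, and unchanged by $(s,t)\mapsto(-s,-t)$. It lies on the hyperboloid

$$[X,X]:=-X_0^2+X_1^2+X_2^2=-1,\qquad X_0>0.$$

Formula (1) reads $(R,z)=(1,X_2)/(X_0+X_1)$. This is the standard diffeomorphism from the hyperboloid onto the half-plane $R>0$, and substitution gives

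$$
X=\frac{(1+|\mathbf r|^2,\ 1-|\mathbf r|^2,\ 2z)}{2R},\qquad [dX,dX]=\frac{dR^2+dz^2}{R^2}. \tag{7}
$$

(a) Put $\theta=\operatorname{am}s$ and $\sinh\xi=-i\operatorname{sn}(it)=\operatorname{sc}(t,k')$. These define diffeomorphisms $\mathbb R/4K\mathbb Z\to\mathbb R/2\pi\mathbb Z$ and $(-K',K')\to\mathbb R$, and

$$
k'X_1+iX_2=k\cosh(\xi+i\theta).
$$

The left side is a global coordinate on the hyperboloid. The right side gives ordinary plane elliptic coordinates: it maps $\xi=0$ onto $[-k,k]$, and $\xi>0$ diffeomorphically onto $\mathbb C\setminus[-k,k]$. The segment corresponds to $z=0$, $(1-k)/k'\le R\le(1+k)/k'$.

(b) By (7) and $\operatorname{dn}s\ge k'$, we have $(1+|\mathbf r|^2)/(2R)=X_0\ge\operatorname{dn}(it)$. The last function is positive and has a simple pole at $t=K'$.

(c) We have

$$
X_s=-\Big(\frac{k^2\operatorname{sn}s\operatorname{cn}s\operatorname{dn}\zeta}{k'},\ \frac{k\operatorname{sn}s\operatorname{dn}s\operatorname{cn}\zeta}{k'},\ ik\operatorname{cn}s\operatorname{dn}s\operatorname{sn}\zeta\Big),
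$$

and $X_\zeta$ is obtained by exchanging $s$ and $\zeta$. Thus $[X_s,X_\zeta]$ contains the factor $(k^2-k^4)/k'^2-k^2=0$. With $a=\operatorname{sn}^2s$ and $b=\operatorname{sn}^2\zeta$,

$$
[X_s,X_s]=k^2a\big(1-(1+k^2)b+k^2ab\big)-k^2b(1-a)(1-k^2a)=k^2(a-b)=M.
$$

By symmetry, $[X_t,X_t]=-[X_\zeta,X_\zeta]=M$. Now use (7). ∎

In cylindrical coordinates,

$$\Delta(R^{-1/2}v)=R^{-1/2}\big(v_{RR}+v_{zz}+R^{-2}(v_{\phi\phi}+\tfrac14v)\big).$$

By (c), for $t>0$ we have $v_{RR}+v_{zz}=(v_{ss}+v_{tt})/(R^2M)$ and $d^3\mathbf r=R^3M\,ds\,dt\,d\phi$. Therefore

$$
\Delta(R^{-1/2}v)\,d^3\mathbf r=R^{1/2}\big(v_{ss}+v_{tt}+M(v_{\phi\phi}+\tfrac14v)\big)\,ds\,dt\,d\phi. \tag{8}
$$

## 4. Proof of the theorem

Fix $\mathbf r^*$ with $0<t^*<K'$ and put

$$
N(s,t,\phi)=\frac{\sqrt R}{|\mathbf r-\mathbf r^*|}.
$$

By (a), $N$ is smooth for $|t|\ne t^*$ and is locally integrable. We expand it, for fixed $t$, in the basis (3).

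### Step 1. The coefficients

Fix $m$ and $E\in\mathcal E_m$, and let

$$
c(t)=\int_{\mathbb T}N(s,t,\phi)\,E(s)e^{-im\phi}\,ds\,d\phi .
$$

For now, let $V$ be any nonzero solution of (4) satisfying (5).

*Jump.* For $\eta\in C_c^\infty(0,K')$, the function $\psi=R^{-1/2}E(s)e^{-im\phi}\eta(t)$, extended by zero, lies in $C_c^\infty(\mathbb R^3)$. Hence, by (8) and (2),

$$
-4\pi\psi(\mathbf r^*)=\int_{\mathbb R^3}\frac{\Delta\psi}{|\mathbf r-\mathbf r^*|}\,d^3\mathbf r=\int_0^{K'}c\,(\eta''-q\eta)\,dt .
$$

This says that, as distributions on $(0,K')$,

$$
c''=qc-\gamma\,\delta_{t^*},\qquad \gamma=4\pi(R^*)^{-1/2}E(s^*)e^{-im\phi^*}.
$$

So $c$ solves (4) on each side of $t^*$. Since $qc$ is locally integrable, integrating shows that $c'$ jumps by $-\gamma$ at $t^*$ and that $c$ has no jump.

*Parity.* Since $N(-s,-t,\phi)=N(s,t,\phi)$, the function $c$ has the same parity as $E$, and hence as $U$. It is smooth on $(-t^*,t^*)$. Thus $c$ and $U$ both satisfy $w(0)=0$, or both satisfy $w'(0)=0$. It follows that $c=\alpha U$ on $[0,t^*)$ for a constant $\alpha$.

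*Decay.* Outside any neighbourhood of $\mathbf r^*$, the ratio $(1+|\mathbf r|^2)/|\mathbf r-\mathbf r^*|^2$ is bounded. So (b) gives $N=O(\sqrt{K'-t})$ uniformly on $\mathbb T$. Thus $c$ satisfies (5), and $c=\beta V$ on $(t^*,K')$ for a constant $\beta$.

*Matching.* At $t^*$ we now have $\alpha U=\beta V$ and $\alpha U'-\beta V'=\gamma$. In terms of the constant Wronskian $W=VU'-UV'$, these equations give

$$
\alpha W=\gamma V(t^*),\qquad \beta W=\gamma U(t^*).
$$

The number $W$ does not depend on $\mathbf r^*$, and $\gamma V(t^*)\ne0$ for some choice of $\mathbf r^*$. Hence $W\neq0$, and we can normalize $V$ so that $W=1$, as promised. We obtain

$$
c(t)=\begin{cases}4\pi\,U(t)\,H_{-m,E}(\mathbf r^*),&0\le t<t^*,\\[2pt] 4\pi\,V(t)\,G_{-m,E}(\mathbf r^*),&t^*<t<K'.\end{cases} \tag{9}
$$

Write $j=(m,E)$ and $a_j=\langle N,Y_j\rangle$, with the inner product of $L^2(\mathbb T)$. For $0\le t<t^*$, formula (9) gives

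$$
a_jY_j=\frac{c(t)}{8\pi}E(s)e^{im\phi}=\frac{\sqrt R}{2}\,G_{m,E}(\mathbf r)H_{-m,E}(\mathbf r^*).
$$

So (6) is the orthonormal expansion $N=\sum_j a_jY_j$, divided by $\sqrt R$. It remains to improve convergence in $L^2(\mathbb T)$ to absolute and uniform convergence.

### Step 2. Convergence

On smooth functions on $\mathbb T$, define the symmetric operators

$$
L=1-\partial_s^2-k^2\operatorname{sn}^2(s)\,(\partial_\phi^2+\tfrac14),\qquad P=(1-\partial_\phi^2)L .
$$

By (2), $PY_j=\lambda_jY_j$ with $\lambda_j=(1+m^2)(1+h)$. Integration by parts gives $\langle Lv,v\rangle\ge\frac34(\|v\|^2+\|v_s\|^2)$. Hence, for some constant $\kappa>0$,

$$
\begin{aligned}
\langle Pv,v\rangle&=\langle Lv,v\rangle+\langle Lv_\phi,v_\phi\rangle\\
&\ge\tfrac34\big(\|v\|^2+\|v_s\|^2+\|v_\phi\|^2+\|v_{s\phi}\|^2\big)\ \ge\ \kappa\max_{\mathbb T}|v|^2 .
\end{aligned}\tag{10}
$$

The last step is the elementary inequality $\max|f|^2\le C\int(|f|^2+|f'|^2)$ on a circle, used once in each variable. In particular, every $\lambda_j$ is positive.

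Take a finite index set $J$ and a point $p\in\mathbb T$. Choose $|\varepsilon_j|=1$ with $\varepsilon_ja_jY_j(p)\ge0$, and apply (10) to $v=\sum_{j\in J}\varepsilon_ja_jY_j$. This gives

$$
\kappa\Big(\sum_{j\in J}|a_jY_j(p)|\Big)^2\le\sum_{j\in J}\lambda_j|a_j|^2. \tag{11}
$$

For $0\le t<t^*$ the function $N$ is smooth on $\mathbb T$, so Parseval's identity gives

$$
\sum_j\lambda_j|a_j|^2=\langle PN,N\rangle<\infty. \tag{12}
$$

The terms of (12) are nonnegative, and both the terms and the sum are continuous in $(t,\mathbf r^*)$. By Dini's theorem, (12) converges uniformly on compact subsets of $\{0\le t<t^*<K'\}$.

By (11) and Cauchy's criterion, $\sum_j|a_jY_j(p)|$ converges uniformly on the same sets, and uniformly in $p$. The sum $\sum_ja_jY_j$ is therefore continuous on $\mathbb T$. It equals $N$ in $L^2(\mathbb T)$, hence everywhere. This proves the theorem. ∎

## 5. The other main results of [1]

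This section is not needed for the theorem. It shows that the results from which [1] derives (6) follow quickly from (9).

For $0<t_0<K'$, let $D$ be the solid flat ring $\{0\le t<t_0\}$. In the proof of (a) it corresponds to the interior of an ellipse. So $D$ is open, and its closure is compact and misses the axis. Replacing $m$ by $-m$ in (9) gives

$$
\frac1{4\pi}\int_{\mathbb T}\frac{\sqrt R\,E(s)e^{im\phi}}{|\mathbf r-\mathbf r^*|}\bigg|_{t=t_0}ds\,d\phi=
\begin{cases}U(t_0)H_{m,E}(\mathbf r^*),&t^*>t_0,\\ V(t_0)G_{m,E}(\mathbf r^*),&t^*<t_0.\end{cases} \tag{13}
$$

The second case extends to $t^*=0$ by continuity.

**Harmonicity** (from [1, Theorems 5.1 and 5.4]). The left side of (13) is harmonic in $\mathbf r^*$ off $\partial D$, and it vanishes at infinity. The zeros of $U$ and $V$ in $(0,K')$ are isolated. Avoiding them, let $t_0\to K'$: we see that $G_{m,E}$ is harmonic off the axis. Letting $t_0\to0$ instead, we see that $H_{m,E}$ extends harmonically to $\mathbb R^3\setminus A$ and vanishes at infinity.

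**The integral representation** ([1, Theorem 5.5]). Apply the maximum principle to $G_{m,E}$ on $\overline D$, and evaluate at a value of $s$ where $|E|$ is largest. This gives

$$
|U(t)|\le B\,|U(t_0)|\quad(0\le t\le t_0),\qquad B=\Big(\max_{\overline D}R\Big/\min_{\overline D}R\Big)^{1/2}. \tag{14}
$$

In particular $U(t_0)\ne0$. The area element of $\partial D$ is $dS=h_sR\,ds\,d\phi$, where $h_s=R\sqrt M$. So the first case of (13) reads

$$
H_{m,E}(\mathbf r^*)=\frac1{4\pi U(t_0)^2}\int_{\partial D}\frac{G_{m,E}(\mathbf r)}{h_s\,|\mathbf r-\mathbf r^*|}\,dS,\qquad \mathbf r^*\notin\overline D.
$$

**The Dirichlet problem** ([1, Theorem 5.3]). Given $g=\sum_j g_jY_j\in L^2(\mathbb T)$, put

$$u_j=R^{-1/2}g_jY_j\,\frac{U_j(t)}{U_j(t_0)}.$$

Each $u_j$ is harmonic in $D$. The constant $B$ in (14) does not depend on $j$, and $R$ and $M$ are bounded on $D$. So for finite $J$ and $|\varepsilon_j|=1$, orthogonality on each torus gives

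$$\Big\|\sum_{j\in J}\varepsilon_ju_j\Big\|_{L^2(D)}^2\le C\sum_{j\in J}|g_j|^2.$$

Use the mean value property and choose the phases as in (11). On each compact subset of $D$ we get $(\sum_J|u_j|)^2\le C'\sum_J|g_j|^2$. Thus $u=\sum_j u_j$ converges absolutely and locally uniformly to a harmonic function in $D$. By (14) and dominated convergence,

$$
\|\sqrt R\,u-g\|_{L^2(\mathbb T)}^2=\sum_j|g_j|^2\,\Big|\frac{U_j(t)}{U_j(t_0)}-1\Big|^2\longrightarrow0\qquad(t\uparrow t_0).
$$

So $u$ attains the boundary values $R^{-1/2}g$ in the sense of [1].
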